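\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CFL}{\mathit{CFL}}
\newcommand{\HFL}{\mathit{HFL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[Khovanov and link Floer homology over closed surfaces]{A Spectral Sequence from Khovanov Homology to Link Floer Homology over Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dowlin constructed a spectral sequence from the Khovanov homology of a knot in $S^3$ to the knot Floer homology of its mirror. We replace the projection sphere by a closed surface $\Sigma$ of any genus $g\ge2$. For a link in $\Sigma\times[-1,1]$, we construct a spectral sequence from the Khovanov homology of Asaeda, Przytycki and Sikora to the extremal summand of link Floer homology in $\Sigma\times S^1$. It exists modulo $2$ for every link, and over $\Z$ for checkerboard links. By excision, a version modulo $2$ holds in every closed oriented three-manifold containing $\Sigma$.
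\end{abstract}

\maketitle

\section{Introduction}

Link Floer homology is defined in every closed oriented three-manifold, while Khovanov homology needs a surface on which to draw diagrams. For the sphere in $S^3$, Dowlin \cite{Dow} related the two by a spectral sequence over $\Q$, proving a conjecture of Rasmussen \cite{Ras}. We extend this theorem to closed surfaces of higher genus.

Throughout, $\Sigma$ is a closed connected oriented surface of genus $g\ge2$, $L\subset\Sigma\times(-1,1)$ is a link with $l$ components, and $m(L)$ is its reflection in $\Sigma\times\{0\}$. The notation $|\Sigma$ restricts a Floer group to the $\mathrm{Spin}^c$ structures with $\langle c_1,\Sigma\rangle=2-2g$.

\begin{thm}\label{main}
Let $\Bbbk$ be a commutative ring. Suppose that $2=0$ in $\Bbbk$, or that $L$ is checkerboard. There are spectral sequences
\begin{align*}
\Kh(m(L);\Bbbk)&\Longrightarrow\HFL_2(\Sigma\times S^1,L|\Sigma;\Bbbk),\\
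\widehat{\Kh}(m(L);\Bbbk)&\Longrightarrow\widehat{\HFL}(\Sigma\times S^1,L|\Sigma;\Bbbk).
\end{align*}
Both respect the gradings by $H_1(\Sigma;\Z)$.
\end{thm}

\begin{thm}\label{general}
Let $Y$ be any closed connected oriented three-manifold containing $\Sigma\times[-1,1]$. For every $L$ there is a spectral sequence over $\F$
\[\widehat{\Kh}(m(L))\otimes\HF^+(Y|\Sigma)\Longrightarrow\widehat{\HFL}(Y,L|\Sigma).\]
\end{thm}

\begin{cor}\label{rank}
Over $\F$,
\[\dim\widehat{\HFL}(Y,L|\Sigma)\le2^l\,\dim\Kh(L)\cdot\dim\HF^+(Y|\Sigma).\]
\end{cor}

Here $\Kh$ is the homology of Asaeda, Przytycki and Sikora \cite{APS}, and $\widehat{\Kh}$ is its pointed version in the sense of \cite{BLS}. The group $\HFL_2$ is obtained from the full link Floer complex by setting $U_i+V_i=0$. It is an analogue of the theories in \cite{Dow,Nahm}.

We call $L$ \emph{checkerboard} if it has a connected diagram whose edges can be oriented alternately in and out around every crossing. This holds if $[L]=0$ in $H_1(\Sigma;\Z/2)$, or if $L$ lies over a planar subsurface. For other links our proof gives integral spectral sequences only after some signs in the Khovanov differential are changed. We do not track the $\delta$-grading, which is only cyclic in $\Sigma\times S^1$.

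Tying a knot in $S^3$ into a non-separating curve of $\Sigma$ recovers the ungraded form of Dowlin's theorem (Example \ref{example}). Theorem \ref{main} is false for $g=1$: an unknot in $T^3$ has $\dim\widehat{\Kh}=2$ and $\dim\widehat{\HFL}=6$.

Besides \cite{Dow}, the closest earlier work is that of Nahm \cite{Nahm}. He proved Rasmussen's conjecture over $\F$, using an unoriented cube of resolutions that exists in any three-manifold and whose second page in $S^3$ is Khovanov homology. The spectral sequence of Kronheimer and Mrowka \cite{KM11} to instanton homology has been extended to the annulus \cite{Xie}, the torus \cite{XZ} and surfaces of genus zero \cite{LXZ}. The annular spectral sequence of Roberts \cite{Rob} converges to a Floer group of the branched double cover.

The proof has three parts. First we build an integral cube of resolutions by tensoring the curves in Manolescu's skein triangle \cite{Man} with matrix factorizations, much as Dowlin does for singular links. Next we compute the homology at each vertex. This is the main difficulty, because the resolutions contain essential circles and domains can cover all of $\Sigma$. We use a Heegaard diagram modeled on that of Ozsv\'ath and Szab\'o \cite{OS05}, and a winding argument in the spirit of \cite{Lek,BS}. Finally we determine the edge maps. We keep $h=U_i+V_i$ as a polynomial variable, so the scalars that could appear in them are units of $\Z[h]$, hence signs.

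The edge maps contain extra terms from pairs of pants with three essential boundary circles. Such terms occur in genus zero in \cite{Win,LXZ}, and Aganagic \cite{Aga} predicts them in another model. We remove them by changing the filtration, following the idea of \cite{Win,LXZ}.

Section 2 contains the algebra and Section 3 the background. Section 4 constructs the cube and relates it to link Floer homology. Section 5 computes its vertices and Section 6 its edges. The theorems are proved in Section 7.

\section{The ground ring and the matrix factorizations}

\subsection{Resolutions}
Fix a diagram $D\subset\Sigma$ of $L$ with $n\ge1$ crossings and connected underlying graph. In a small disc around each crossing, mark a point on each half-edge. Label these points $1,2,3,4$ clockwise, with the strand $24$ on top. Let $P$ be the set of all $4n$ points, and regard each edge of $D$ as an arc joining two of them. A crossing has three pairings:
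\[0:(12)(34),\qquad1:(23)(14),\qquad\infty:(31)(24).\]
Each $I\in\{0,1,\infty\}^n$ determines a link $L_I$, where $\infty$ means that the crossing is kept. For $I\in\{0,1\}^n$ this is a multicurve $D_I$, the usual $I$-resolution of the mirror of $D$.

Take variables $x_p$ for $p\in P$ and $y_c$ for each crossing $c$. Let $W_\alpha$ be the sum of $x_px_q$ over the edges $pq$ of $D$, and let $W_I$ be the same sum over the pairs of $I$.

Write $K(f,f')$ for the $\Z/2$-graded free module of rank $(1|1)$ with differential $fE+f'F$, where $E,F$ are the two odd matrix units. It is a matrix factorization of $ff'$. To a pairing $(pq)(p'q')$ at $c$, in the order displayed above, assign
\[K(x_p+x_q-y_c,\ x_{p'}+x_{q'}-y_c).\]
Let $M_I$ be the tensor product over all crossings. The polynomial
\[x_px_q+x_{p'}x_{q'}+(x_p+x_q-y_c)(x_{p'}+x_{q'}-y_c)\]
is symmetric in the four $x$ variables. So $M_I$ is a factorization of $Q-W_I$, where $Q$ does not depend on $I$.

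\subsection{The ground ring}
Orient $L$, and let $u_e,v_e$ be the variables at the tail and head of an edge $e$. Define $R$ to be the quotient of $\Z[x,y]$ by the following relations. At a crossing $c$ with incoming edges $e,f$, in a chosen order, and outgoing edges $e',f'$, set
\[u_e+u_f=u_{e'}+u_{f'},\qquad y_c=u_e+v_e.\]
Since $D$ is connected, $R$ is a polynomial ring over $\Z$ on $3n+1$ linear forms. Let $h\in R$ be one of the $y_c$.

We have $Q=W_\alpha$ in $R$. Indeed, the term of $Q$ at $c$ is
\[u_ev_e+u_fv_f+(u_{e'}u_{f'}-u_eu_f).\]
Twice the bracket equals $u_e^2+u_f^2-u_{e'}^2-u_{f'}^2$, and these expressions sum to zero.

\subsection{Removing variables}
Suppose $L_I$ has $k$ components, and orient it. Name the variables along its $i$th component $w_1,z_1,w_2,z_2,\dots$, so that the edges run from $w_j$ to $z_j$. Put
\[U_i=w_1,\qquad V_i=z_1,\qquad s_j=w_j-w_1,\qquad t_j=z_{j-1}-z_j\quad(j\ge2).\]
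Taken over all components, these are coordinates on $\Z[x]$, and $W_I-W_\alpha=\sum s_jt_j$. Set
\[R_I=\Z[h,U_1,V_1,\dots,U_k,V_k]/(U_i+V_i-h).\]
There is a surjection $R\to R_I$ sending $w_j\mapsto U_i$, $z_j\mapsto V_i$ and $y_c\mapsto h$. As $D$ is connected, its kernel is generated by the $s_j$, the $t_j$ and the entries of $M_I$.

\begin{lem}\label{remove}
Let $G$ be a finite free factorization of $W_I-W_\alpha$ over $\Z[x]$. Then $G\otimes M_I\otimes R$ is quasi-isomorphic over $R$ to $G/(t)\otimes_{\Z[U,V]}R_I$. The same holds after adjoining a power series variable $T$ and completing all modules $T$-adically.
\end{lem}

\begin{proof}
We first recall Kn\"orrer periodicity \cite{Kno}, in the form
\begin{equation}\label{knorrer}
G\simeq G/(t)\otimes_{\Z[U,V]}\bigotimes_jK(s_j,t_j).
\end{equation}
Treat one pair $(s,t)$ at a time. Excluding the variables $s',t'$ as in \cite{KR} shows that $G$ is homotopy equivalent to
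\[G(s',t')\otimes K(s-s',t)\otimes K(t-t',s').\]
A row operation turns the last two factors into $K(s,t)\otimes K(t',-s')$, up to a parity shift. Excluding $t'$ gives \eqref{knorrer}. These steps only divide by monic linear polynomials, so they are defined over $\Z$ and extend to the completions.

It remains to show that $M_I\otimes\bigotimes K(s_j,t_j)$, over $R$, is a Koszul resolution of $R_I$. It has $d=3n-k$ factors. Choose a basis $\tau_1,\dots,\tau_d$ for the linear forms in the kernel of $R\to R_I$, and write the differential as $\sum\tau_j\xi_j$. The $\xi_j$ lie in the lattice spanned by the $2d$ operators $E,F$. This lattice is hyperbolic for the form $\xi\mapsto\xi^2$, and its Clifford algebra is the full matrix algebra.

The $\xi_j$ span a primitive sublattice of rank $d$, because the entries of the factors span the $\tau_j$. It is isotropic because the differential squares to zero. So the $\xi_j$ extend to a hyperbolic basis, and after a change of basis they are the contraction operators on an exterior algebra. This is the required resolution.
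\end{proof}

\section{Background}

\subsection{Khovanov homology over $\Sigma$}
Call a circle in $\Sigma$ \emph{trivial} if it bounds a disc, and \emph{essential} otherwise. The complex of \cite{APS} assigns $\Z[X]/X^2$ to a trivial circle. To an essential circle it assigns the free abelian group on the two orientations $o,\bar o$, with $X$ acting as zero. Each edge map carries the usual cube sign and is given as follows.
\begin{itemize}
\item If all three circles involved are trivial, use Khovanov's maps.
\item If a trivial circle merges with or splits off an essential one, use $1\otimes o\mapsto o$, $X\otimes o\mapsto0$ and $o\mapsto X\otimes o$.
\item If two parallel essential circles merge to a trivial one, or the reverse, use $o\otimes\bar o\mapsto X$, $o\otimes o\mapsto0$, $1\mapsto o\otimes\bar o+\bar o\otimes o$ and $X\mapsto0$.
\item If one circle becomes one circle, or if there are three essential circles, use zero.
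\end{itemize}
An edge with three essential circles will be called a \emph{pants edge}. The differential preserves the class in $H_1(\Sigma)$ of the oriented essential circles. It also preserves
\[j=|I|+\#\{\text{labels }1\}-\#\{\text{labels }X\}.\]
To define $\widehat{\Kh}$, choose a point of $P$ on each component of the link and form the Koszul complex on the $l$ corresponding operators $X$.

\subsection{Floer complexes}\label{floer}
We use the standard theory of \cite{OS04,OS08}, with integer coefficients as in \cite{AE,AM}. For the signs of polygons see \cite{Sei}. Here are the facts we need.

Let $S$ be a closed oriented surface containing $P$ and one more basepoint $*$. An \emph{attaching set} $\gamma$ is a set of disjoint circles cutting $S$ into planar pieces. One piece contains only $*$, and each of the others contains a pair $p,q\in P$. Let $W_\gamma$ be the sum of $x_px_q$ over these pairs.

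Counting holomorphic polygons with weight $T^{n_*}\prod x_p^{n_p}$ defines operations $\mu_m$ on $\Z/2$-graded modules $\CF(\gamma,\gamma')$. The sides of a polygon are ordered clockwise. We choose spin structures on the tori so that each piece meeting $P$ counts $+1$ as a boundary degeneration; the pieces containing $*$ then cancel. Any such choice will do. The $\mu_m$ satisfy the $A_\infty$ relations, except that
\[\mu_1^2=W_{\gamma'}-W_\gamma.\]

Write $\mu(\phi)$ for the Maslov index and $n_P=\sum_pn_p$. A diagram is \emph{admissible} if it has no nonzero nonnegative periodic domain with $\mu=n_*=0$. The counts are then defined over $\Z[x][[T]]$. It is \emph{weakly admissible} if it has none with $\mu=n_*=n_P=0$. The counts are then defined over $\Z[[x,T]]$.

Suppose $(S,\alpha,\beta)$ presents a link $L'$ in $\Sigma\times(-1,1)\subset\Sigma\times S^1$. A generator determines a class $\mathbf c\in H^2(\Sigma\times S^1)$, whose value on a periodic domain is $\mu-n_P-2n_*$. For any orientation of $L'$ it equals $c_1(\mathfrak s_w)\pm PD[L']$, with a universal sign. We keep only the \emph{extremal} generators, those with $\langle\mathbf c,\Sigma\rangle=2-2g$. They are graded by the component of $\pm PD(\mathbf c)$ in $H_1(\Sigma)$, with the same sign.

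Put $\CFL(L')=\CF(\alpha,\beta)/(t)$, a complex over $\Z[U,V][[T]]$. Its homotopy type is invariant under Heegaard moves, and it can be computed with two points on each component. A weakly admissible diagram computes its completion over $\Z[[U,V,T]]$. Moreover:
\begin{enumerate}
\item Each $U_iV_i$ is homotopic to $T$.
\item Adding a free basepoint with variable $T'$ takes the cone of $T'-T$. A split unknot is such a basepoint with $T'=UV$.
\item If $V_i$ is inverted, the $i$th component can be forgotten. It leaves a free basepoint with variable $U_iV_i$, and twists the coefficients by powers of $V_i$.
\end{enumerate}
Setting all $U_i=V_i=0$ gives $\widehat{\HFL}(\Sigma\times S^1,L'|\Sigma)$. Setting all $U_i+V_i=0$ defines $\HFL_2(\Sigma\times S^1,L'|\Sigma)$. For other coefficients we tensor these complexes with $\Bbbk$.

\subsection{A Heegaard diagram for $\Sigma\times S^1$}\label{diagram}
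Take disjoint discs $B_1,B_2\subset\Sigma$. Choose arcs $a_1,\dots,a_{2g}$ ending on $\partial B_1$ which cut $\Sigma\setminus B_1$ into a disc containing $B_2$. Choose dual arcs $b_1,\dots,b_{2g}$ ending on $\partial B_2$, so that $|a_i\cap b_j|=\delta_{ij}$. Join $B_1$ to $B_2$ by an arc $\zeta$ missing all of these. Let $B$ be a thin neighborhood of $B_1\cup\zeta\cup B_2$. We draw all link diagrams in $\Sigma^\circ=\Sigma\setminus B$.

Write $S^1=\mathbb R/4\Z$, and let $S$ be the boundary of the handlebody
\[(\Sigma\setminus B_1)\times[-2,0]\ \cup\ B_2\times[0,2].\]
The Heegaard curves are
\[\alpha_0=\partial B_2\times\{0\},\quad\alpha_i=\partial(a_i\times[-2,0]),\quad\beta_0=\partial B_1\times\{0\},\quad\beta_i=\partial(b_i\times[0,2]).\]
The curves $\alpha_0,\beta_0$ cut $S$ into $\Sigma_0=(\Sigma\setminus(B_1\cup B_2))\times\{0\}$ and its complement $\Sigma_1$. We will freely isotope the curves inside $\Sigma^\circ\subset\Sigma_0$.

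\section{Relationship with link Floer homology}

\subsection{The curves}
Let $\alpha$ consist of $\alpha_0,\dots,\alpha_{2g}$ and a thin oval around each edge of $D$. Let $\beta_I$ consist of $\beta_0,\dots,\beta_{2g}$ and two circles at each crossing. The outer circle surrounds all four points. The inner circle surrounds the first pair of $I(c)$, namely $12$, $23$ or $31$. We isotope the $\alpha_i$ off the ovals and the $\beta_i$ off the crossing discs. Then $(\alpha,\beta_I)$ presents $L_I$.

Draw the three inner circles as a Venn diagram. Three of its regions contain the points $1,2,3$, and the outside contains $4$. The other four regions are empty triangles whose sides are $0,1,\infty$ in clockwise order.

Repeated circles are replaced by small translates meeting twice. The $\beta_I$ are isotopic if $P$ is ignored, and we give them corresponding spin structures. After winding the $\alpha_i$, the multi-diagram is admissible.

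\subsection{The saddle morphisms}
The module
\[\Hom(I,J)=\CF(\beta_I,\beta_J)\otimes\Hom(M_I,M_J)\]
is a chain complex, since its curvatures cancel. Grade it using $\mu-n_P-2n_*$. Thus $x_p$ and $y_c$ have degree $-1$, $T$ has degree $-2$, and $\mu_m$ has degree $m-2$. Write $\Theta$ for the top intersection point of two parallel circles.

For degree reasons, the counts in this subsection involve only domains with $n_*=0$. Such domains lie in the crossing discs and in annuli around the $\beta_i$, so the counts take place in a product.

Two different inner circles meet in two points of equal degree. Let $r$ be the point where the bigon inside both circles starts, and let $s$ be the other point.

\begin{lem}\label{cycles}
The cycles of top degree in $\Hom(I,J)$ form an infinite cyclic group. A generator $\theta_{IJ}$ is the tensor product of the points $\Theta$, the identity maps of the unchanged factorizations, and
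\[r\otimes1\pm s\otimes(E-F)\]
at each crossing where $I$ and $J$ differ.
\end{lem}

\begin{proof}
The two thin bigons leaving each $\Theta$ cancel. Different crossings use different variables, so we may treat one crossing. If the pairing is unchanged, a constant map that supercommutes with the differential supercommutes with $E$ and $F$, and is a scalar.

Otherwise, by symmetry, take the pairings $0$ and $1$. The curvature of the Floer complex is $\pm(x_1-x_3)(x_2-x_4)$, and the bigon through $1$ runs from $s$ to $r$. Hence
\[\partial s=\pm(x_1-x_3)r,\qquad\partial r=\pm(x_2-x_4)s.\]
The differentials of the two factorizations differ by $(x_3-x_1)(E-F)$. So one choice of sign in the stated element kills the $r$ component of its boundary, and then $d^2=0$ kills the $s$ component. Conversely, suppose $r\otimes f+s\otimes f'$ is a cycle. Setting $x_1=x_3$ shows that $f$ is a scalar, and $f$ determines $f'$.
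\end{proof}

Write $I\lessdot J$ if $J$ is obtained from $I$ by one change $0\to1$ or $1\to\infty$.

\begin{lem}\label{products}
Let $I\lessdot J\lessdot K$.
\begin{enumerate}
\item If the changes are at different crossings, then $\mu_2(\theta_{IJ},\theta_{JK})=\pm\theta_{IK}$.
\item If they are at the same crossing, then $\mu_2(\theta_{IJ},\theta_{JK})=0$. If $\beta_{I'}$ is a translate of $\beta_I$, then $\mu_3(\theta_{IJ},\theta_{JK},\theta_{KI'})=\pm\Theta\otimes1$. Both statements also hold after cyclically permuting $I,J,K$.
\end{enumerate}
Along increasing chains, all products $\mu_m$ of the $\theta$'s with $m\ge3$ vanish.
\end{lem}

\begin{proof}
The empty triangles, and the small triangles with a corner at $\Theta$, show that top degrees add along increasing chains. This gives the last assertion. It also shows that each $\mu_2$ above is a multiple of $\theta_{IK}$. Since $\Theta$ is a unit in each factor, (1) follows.

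For (2), the central triangle of the Venn diagram has inputs $r,r$ and output $s$. So the product has the parity of $s\otimes1$. This is opposite to the parity of $\theta_{IK}$, and the product vanishes.

To compute $\mu_3$, place both intersections of the inner circle of $I$ with its translate on the side of the central triangle. A rigid quadrilateral on the inner circles that misses $P$ is convex, and collapses to an empty triangle whose side contains the output. It therefore comes from the central triangle. Exactly one of the two outputs gives a convex corner. It is the one of higher degree, since a reflex corner raises the index by one. So there is exactly one such quadrilateral, with inputs $r,r,r$ and output $\Theta$.

In each other factor we must count quadrilaterals with all corners $\Theta$ and a prescribed conformal modulus. Degenerating the modulus identifies this count with the coefficient of $\Theta$ in $\mu_2(\mu_2(\Theta,\Theta),\Theta)$, which is $\pm1$. By homogeneity there are no other terms. Finally, the configuration is cyclically symmetric.
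\end{proof}

\subsection{The cube}
Set $C(I)=\CF(\alpha,\beta_I)\otimes M_I\otimes R$. This is a chain complex over $R[[T]]$, because $Q=W_\alpha$ in $R$. Let $H(I)$ be its homology.

By Lemma \ref{products}, each square of $\{0,1,\infty\}^n$ commutes up to sign. These signs form a cocycle by associativity. As the cubical complex is contractible, we may change the signs of the $\theta_{IJ}$, and shift parities, so that they form a twisted complex. Pairing with $\alpha$ gives a differential $\sum\mu_{m+1}(-,\theta,\dots,\theta)$ on $\bigoplus C(I)$. It preserves the class $\mathbf c$, because $\mu-n_P-2n_*$ vanishes on $(\beta_I,\beta_J)$-periodic domains. Let $C(D)$ be the quotient complex indexed by $\{0,1\}^n$.

\begin{thm}\label{cube}
The complex $C(D)$ is quasi-isomorphic over $R$ to $\CFL(L)\otimes R_{(\infty,\dots,\infty)}$. For each edge of $\{0,1\}^n$, with edge map $\theta_*:H(I)\to H(J)$, there is an $R$-linear map $\psi:H(J)\to H(I)$ with
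\[\theta_*\psi=x_1+x_3-h,\]
where the variables are those at the crossing that changes.
\end{thm}

\begin{proof}
Let $I\lessdot J\lessdot K$ change a single crossing $c$. The map $\mu_2(-,\Theta)$ is a homotopy equivalence. So Lemma \ref{products}(2) and the triangle detection lemma \cite[Lemma 7.1]{KM11} show that the total complex on $C(I)\oplus C(J)\oplus C(K)$ is acyclic. Filtering by the other coordinates, the complex indexed by
\[\{0,1\}^{i-1}\times\{0,1,\infty\}\times\{\infty\}^{n-i}\]
is acyclic for each $i$. Hence $C(D)$ is quasi-isomorphic to $C(\infty,\dots,\infty)$, and Lemma \ref{remove} applies.

The ring $R[[T]]$ has finite global dimension, so the cone of $C(I)\to C(J)$ is homotopy equivalent to $C(K)$. The element $x_1+x_3-y_c$ is an entry of $M_K$, and is therefore null-homotopic on this cone. It follows that its action on $C(J)$ factors through $C(I)$ up to homotopy. By Lemma \ref{remove}, $y_c=h$ on $H(J)$.
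\end{proof}

\section{The homology of a complete resolution as an $R$-module}

Let $I\in\{0,1\}^n$. An orientation $o$ of $D_I$ gives a homomorphism $\chi_o:R_I\to\Z[h]$, which sends the tail of every edge to $0$ and its head to $h$. For an orientation $\sigma$ of the essential circles of $D_I$, put
\[N_\sigma=R_I\Big/\bigcap_{o\supset\sigma}\ker\chi_o.\]
This is the tensor product over $\Z[h]$ of one copy of $\Z[h,X]/(X^2-hX)$ for each trivial circle. Similar modules appear in Akhmechet's equivariant annular homology \cite{Akh}.

\begin{thm}\label{vertex}
There is an isomorphism of $R$-modules $H(I)\cong\bigoplus_\sigma N_\sigma$. The variable $T$ acts as zero, and $N_\sigma$ lies in the grading $[\sigma]\in H_1(\Sigma)$.
\end{thm}

Until the proof of this theorem, $Z\subset\Sigma^\circ$ is a multicurve with $k\ge0$ components, all essential in $\Sigma$. Put
\[\A=\Z[U,V][[T]],\qquad\widehat\A=\Z[[U,V,T]],\qquad h_i=U_i+V_i.\]
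Let $H$ be the homology of $\CFL(Z)$ and let $\widehat H=H\otimes_\A\widehat\A$. For an orientation $o$ of $Z$, let $\fa_o$ be the ideal generated by $T$ and the $k$ tail variables.

\subsection{A small diagram}
Start from Section \ref{diagram}. Divide each circle of $Z$ into two arcs. Surround one arc, which we regard as the edge, by an $\alpha$ oval, and the other by a $\beta$ oval. These ovals meet in four points, two near each end of the edge.

Push a finger of $\alpha_0$ through $\Sigma_0$ along $\zeta$ until it crosses $\beta_0$. This creates a bigon $b$, from a point $v$ to a point $u$. Place $*$ in $b$.

The periodic domain $\Pi=\Sigma_0-(\text{finger})$ represents $\Sigma$. It has Euler measure $-2g$, and $n_P(\Pi)=2k$ and $n_*(\Pi)=-1$. By the index formula \cite{Lip}, a generator $\mathbf x$ has
\[\langle\mathbf c,\Sigma\rangle=2-2g+2(n_{\mathbf x}(\Pi)-k).\]
The coordinates on the $\alpha$ ovals contribute $k$ to $n_{\mathbf x}(\Pi)$, and the others contribute nonnegatively. So an extremal generator consists of $u$ or $v$, the $2g$ points $\alpha_i\cap\beta_i$ in $\Sigma_1$, and one of the four points for each circle of $Z$. It determines an orientation $o$, for which these last points lie near the tails.

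Let $\phi$ be a domain between extremal generators, and let $\mathbf a(\phi)\in\Z^{2g}$ record the multiplicities of $\alpha_1,\dots,\alpha_{2g}$ in its boundary. Suppose $\mathbf a(\phi)=0$. The arcs $b_i$ do not separate $\Sigma_1$, so $\beta_1,\dots,\beta_{2g}$ do not occur in the boundary either. Hence
\begin{equation}\label{domain}
\phi=\phi^\circ+m(\Pi+S)+\nu S+\epsilon b,
\end{equation}
where $\phi^\circ$ is a domain of the ovals in $\Sigma^\circ$ vanishing near $\partial\Sigma^\circ$. Here $\epsilon=1$ if $\phi$ goes from $v$ to $u$, $\epsilon=-1$ if it goes from $u$ to $v$, and $\epsilon=0$ otherwise. The multiplicities of $\phi$ in $b$, in the rest of $\Sigma_1$, and along $\partial\Sigma^\circ$ are
\[n_*=\nu+\epsilon,\qquad n_1=m+\nu,\qquad n_0=2m+\nu.\]

The multiplicities of $\phi^\circ$ outside the ovals form a linear combination $\mathcal E$ of the components of $\Sigma\setminus Z$. It jumps by $\pm1$ across the circles on which the two orientations differ, and it is determined by these orientations. Extend the Euler characteristic $\chi$ linearly to such combinations. We claim that
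\begin{equation}\label{index}
\mu(\phi)-n_P(\phi)=\chi(\mathcal E)+(2-2g)m+2\nu+\epsilon.
\end{equation}
The last three terms are the values of $\mu-n_P$ on the last three terms of \eqref{domain}. For $\phi^\circ$, note that the bigons inside the ovals have $\mu=n_P=1$. Passing to level sets of $\mathcal E$ and adding such bigons, we may assume that $\phi^\circ$ is a subsurface with the ovals along its boundary removed. Its corners are convex, so their contributions to the Euler and point measures cancel. Each interior circle of $Z$ contributes $2$ to both $\mu$ and $n_P$. This proves \eqref{index}.

\begin{lem}\label{wind}
Given $C$, we can isotope $\alpha_1,\dots,\alpha_{2g}$ in $\Sigma^\circ$ so that the diagram is weakly admissible in the extremal classes, and every nonnegative domain between extremal generators with $\mu=1$ and $n_P+n_*\le C$ has $\mathbf a=0$.
\end{lem}

\begin{proof}
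Choose points $q_i^\pm\in\Sigma^\circ$ outside the ovals, for $1\le i\le2g$. By \eqref{domain} and \eqref{index}, a periodic domain with $\mathbf a=0$, $\mu=0$ and zero multiplicity at every basepoint is supported in the ovals. Here we use $g\ne1$. So for fixed corners, the multiplicity of $\phi$ at $q_i^\pm$ is an affine function of $\mathbf a$, $\mu$, $n_*$ and the $n_p$. For the domains in question it is at most $C'(1+|\mathbf a|_\infty)$, for some constant $C'$.

Push $q_i^\pm$ exactly $\pm N$ times around a loop in $\Sigma^\circ$ that avoids the $\alpha$ ovals and has intersection number $\delta_{ij}$ with $\alpha_j$. Apply the resulting isotopy to $\alpha_1,\dots,\alpha_{2g}$. The extremal generators, the indices and the basepoint multiplicities are unchanged. The multiplicities at $q_i^\pm$ change by $\pm N\mathbf a_i$. For large $N$, one of them is negative whenever $\mathbf a\ne0$.

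The same estimate applies to periodic domains with $\mu=0$ that miss all basepoints. If such a domain is supported in the ovals and is nonzero, it has coefficients of both signs.
\end{proof}

\begin{lem}\label{small}
Suppose $k\le1$. Use any twisted coefficients and set $U=V=0$. In the diagram of Lemma \ref{wind} with $C\ge1$, the differential has the form $T\partial_1+O(T^2)$. The part of $\partial_1$ from $v$-generators to $u$-generators is an isomorphism.
\end{lem}

\begin{proof}
Let $\phi\ge0$ have $\mu=1$, $n_P=0$, $\mathbf a=0$ and $\nu\le0$. Then $m=n_1-\nu\ge0$. We claim that $\mathcal E+m\Sigma\ge0$. If $m\ge1$, this holds because $\mathcal E\ge-1$. If $m=0$, then $\nu=0$ and it follows from $\phi\ge0$.

Every component of $\Sigma\setminus Z$ has negative Euler characteristic, whereas \eqref{index} gives
\[\chi(\mathcal E+m\Sigma)=1-2\nu-\epsilon\ge0.\]
So $\mathcal E=0$, $m=\nu=0$ and $\epsilon=1$. Thus $\phi=b$.

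It follows that $b$ is the only contribution from $v$ to $u$ with $n_*=1$. It also follows that the constant term $\partial_0$ of the differential can only go from $u$ to $v$. The component of $\partial_0\partial_1+\partial_1\partial_0=0$ from $u$ to $u$ now gives $\partial_0=0$.
\end{proof}

For $k=0$, Lemma \ref{small} says that the twisted homology is free of rank one over the coefficients, with $T=0$. Combining this with Section \ref{floer}, we obtain the following for every $Z$.
\begin{equation}\label{local}
\begin{gathered}
H_{\mathfrak p}\cong(\A/\fa_o)_{\mathfrak p}\text{ at every prime }\mathfrak p\supset\fa_o\\
\text{that contains no head variable of }o.
\end{gathered}
\end{equation}

\subsection{The structure at the origin}

\begin{lem}\label{free}
The module $\widehat H$ is free of rank $2^k$ over $\Z[[h_1,\dots,h_k]]$.
\end{lem}

\begin{proof}
Give $U_i$ and $V_i$ degree $-1$, and give $T$ degree $-\kappa$, where $\kappa=2+\frac32(g-1)$. Let $|\mathcal E|$ be the sum of the coefficients of $\mathcal E$, and let $\eta>0$ be small. Assign degrees to the $u$-generators so that a domain \eqref{domain} between two of them joins generators whose degrees drop by $\chi(\mathcal E)+\eta|\mathcal E|$. This is possible because $\mathcal E$ is additive and depends only on the orientations. Replacing $u$ by $v$ adds $1-\kappa$ to the degree.

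Take $C$ in Lemma \ref{wind} so large that all terms of the differential with $n_P+n_*>C$ lower the degree by more than $1$. By \eqref{index}, each remaining term lowers it by
\[1+\eta|\mathcal E|+(g-1)\left(n_1+\tfrac12n_0\right).\]
Only finitely many $\mathcal E$ occur, and $\mathcal E\ge0$ when $n_0=n_1=0$. So for small $\eta$ this number is at least $1$, with equality exactly for domains supported in $b$ and the ovals. We obtain a complete filtration whose associated graded complex counts these domains.

Such a domain preserves $o$. It is a nonnegative sum of $b$ and of three bigons for each circle: the small bigon at the tail, and its complements in the two ovals. Each of these has index one. The small bigon contributes the tail variable up to sign, and $\partial^2=0$ forces the other two to cancel. The associated graded complex is therefore the sum over $o$ of the Koszul resolutions of $\Z[U,V,T]/\fa_o$.

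Each of these modules lies in a single parity, and there are no nonzero homomorphisms between different ones. So the spectral sequence collapses. Each module is free of rank one over $\Z[h_1,\dots,h_k]$, and the lemma follows by completeness.
\end{proof}

\begin{lem}\label{split}
We have $\widehat H\cong\bigoplus_o\widehat\A/\fa_o$.
\end{lem}

\begin{proof}
By \eqref{local} and flatness, $\widehat H$ has length one at each of the $2^k$ primes $\fa_o\widehat\A$. By Lemma \ref{free} these account for its whole rank. Hence $T$ and the $U_iV_i$ act as zero, and the $U_i/h_i$ are commuting idempotents over the fraction field of $\Z[[h_1,\dots,h_k]]$. It suffices to show that each operator $U_i$ is divisible by $h_i$.

Take $i=1$. Since $\widehat H$ is free, we may localize at the prime $(h_1)$. The other idempotents then split the module into pieces of rank two, indexed by the orientations of the other circles. After renaming, consider the piece where $U_2=\dots=U_k=0$. It is the localization of $\widehat H$ at
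\[\mathfrak p=(T,U_1,V_1,U_2,\dots,U_k).\]
If $U_1$ is not divisible by $h_1$ on this piece, then the piece is cyclic, and equals
\[\widehat\A_{\mathfrak p}/(T,U_1V_1,U_2,\dots,U_k).\]
This module has a Koszul resolution of rank $2^{k+1}$. So the homology of $\CFL(Z)$ over the residue field of $\mathfrak p$ has dimension at most $2^{k+1}$.

Over this field, however, $V_2,\dots,V_k$ are invertible. The complex is the twisted complex of the first circle with $U=V=T=0$, together with $k-1$ further free basepoints whose variables are zero. By Lemma \ref{small} its homology has dimension $8\cdot2^{k-1}=2^{k+2}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vertex}]
By Lemma \ref{remove}, $H(I)$ is the homology of $\CFL(D_I)\otimes R_I$. Let $Z$ be the union of the essential circles, and let $H'$ be the corresponding homology for $Z$. If $Z$ is empty, then $H'=\Z[h]$.

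Otherwise, consider a maximal ideal in the support of $H$ containing all $h_i-h_j$. It contains $T$, and hence every $U_iV_i$. So it either contains all the variables, or contains exactly one of $U_i,V_i$ for each $i$. Lemma \ref{split} describes $H$ in the first case, after a faithfully flat extension, and \eqref{local} describes it in the second.

In both cases $h_2-h_1,\dots,h_k-h_1$ is a regular sequence on $H$. Thus $H'$ is locally, and therefore globally, the direct sum over $o$ of the submodules annihilated by $\fa_o$. Each is an invertible $\Z[h]$-module, so it is free of rank one.

The trivial circles form a split unlink. Each adjoins a variable $U$ and takes the cone of $U(h-U)-T$. As $T=0$ on $H'$, this gives $\bigoplus N_\sigma$.

Finally, the summand in \eqref{local} has $\mathfrak s_w$ equal to the $\mathrm{Spin}^c$ structure of $u$ and $v$ for the empty link. Its first Chern class vanishes on vertical tori by the adjunction inequality. So $N_\sigma$ has grading $[o]=[\sigma]$.
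\end{proof}

\section{Relationship with Khovanov homology}

\subsection{The edge maps}
Fix an edge $I\lessdot J$ of $\{0,1\}^n$. A \emph{common orientation} is an orientation of the edges of $D$ that orients both $D_I$ and $D_J$. Consider summands $N_\sigma\subset H(I)$ and $N_{\sigma'}\subset H(J)$.

The characters $\chi_o$ embed $N_{\sigma'}$ in a product of copies of $\Z[h]$. So evaluation at $1$ identifies $\Hom_R(N_\sigma,N_{\sigma'})$ with the ideal of elements that vanish at all $o\supset\sigma'$ except the common orientations extending $\sigma$. If there is no such orientation, the ideal is zero. In particular, an edge taking one circle to one circle gives the zero map. Otherwise the ideal is generated by an element $\varphi$, as follows.
\begin{itemize}
\item If a trivial circle splits into two trivial circles, then $\varphi=x_1+x_3-h$.
\item If a trivial circle is created from one or two essential circles, then $\varphi$ is its head variable for the common orientations.
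\item In every other case $\varphi=1$.
\end{itemize}

\begin{lem}\label{edge}
Suppose $\sigma$ and $\sigma'$ extend to a common orientation. The component $N_\sigma\to N_{\sigma'}$ of $\theta_*$ is $\pm\varphi$, unless the edge is a pants edge. For a pants edge it is $\pm1$ or $\pm h$.
\end{lem}

\begin{proof}
Write this component as $f\varphi$, and write the opposite component of the map $\psi$ from Theorem \ref{cube} as $f'\varphi'$. In a common orientation $o$, the points $1$ and $3$ are both heads or both tails. Hence
\[\chi_o(f\varphi)\,\chi_o(f'\varphi')=\chi_o(x_1+x_3-h)=\pm h.\]
If the edge is not a pants edge, the list above gives $\chi_o(\varphi)\chi_o(\varphi')=\pm h$. So $\chi_o(f)$ is a unit of $\Z[h]$. The values $\chi_o(f)$ are congruent modulo $h$, so they all equal the same sign.

For a pants edge, either every $\chi_o(f)$ is divisible by $h$ or none is. The same argument gives $f'=\pm1$ in the first case and $f=\pm1$ in the second.
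\end{proof}

Now set $h=0$. Each $x_p$ acts as $\pm X$ if $p$ lies on a trivial circle, and as zero otherwise. Theorem \ref{vertex} and Lemma \ref{edge} identify $\bigoplus H(I)/h$ with the Khovanov chain group of $m(L)$. The sum of the edge maps is
\[d_1=d_{\Kh}+d_{\mathrm{pants}}.\]
Here $d_{\Kh}$ is the Khovanov differential up to the signs of its entries, and $d_{\mathrm{pants}}$ raises $j$ by one.

\subsection{Signs}

\begin{thm}\label{signs}
Suppose $D$ has an orientation $o_0$ that alternates in and out around every crossing. Then the generators can be chosen so that $d_{\Kh}$ is the Khovanov differential, and each $x_p$ is the operator $X$ at $p$ up to a sign depending only on $p$.
\end{thm}

\begin{proof}
The orientation $o_0$ orients every $D_I$. On each circle let $X$ be the head variable for $o_0$. Choose generators of the $N_\sigma$ and temporarily set $h=1$. Each generator becomes a sum of basis vectors $e_{I,o}$, and an edge map sends $e_{I,o}$ to $\pm e_{J,o}$ for every common orientation $o$.

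Compare these signs with the cube of the Frobenius algebra $\Z[X]/(X^2-X)$ in its basis of idempotents. There the coefficient is the cube sign, times $-1$ when a circle on which $o\ne o_0$ splits. Let $\rho(I,J,o)$ be the ratio of the two signs. By Lemma \ref{edge} it depends on $o$ only through $\sigma$ and $\sigma'$.

Form a graph with vertices $(I,o)$ and two kinds of edges. A \emph{saddle} joins $(I,o)$ to $(J,o)$ and has weight $\rho$. A \emph{flip} reverses one trivial circle and has weight $1$. We claim that every loop without pants saddles has weight $1$.

A flip from counterclockwise to clockwise \emph{sweeps} the disc bounded by the circle, regarded as a sum of faces of $D$. Its inverse sweeps the negative of this chain. A loop sweeps a cycle $m[\Sigma]$.

\smallskip
\emph{Step 1: a loop without pants saddles has $m=0$.} Let $\rot(I,o)$ be the rotation number with respect to a vector field with a single zero, lying in a face. Let $\tau(I,o)$ be the number of counterclockwise trivial circles minus the number of clockwise ones. The change of $\rot$ under a saddle is local. For a saddle that is not a pants saddle, we can compute it in a disc or annulus containing the three circles, and it equals the change of $\tau$. A flip changes $\rot-\tau$ by $2(2-2g)$ times the multiplicity of the swept chain at the zero. Hence $(2-2g)m=0$.

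\smallskip
\emph{Step 2: reduction to faces.} For fixed $o$, the vertices $(I,o)$ form a cube. Its squares have weight $1$, since both cubes of maps anticommute. So we may regard flips as weighted moves between orientations. They satisfy two relations:
\begin{enumerate}
\item[(A)] Flips in one resolution commute.
\item[(B)] Suppose $o,o'$ are common orientations of adjacent resolutions, and differ only on trivial circles in each. Then the passage from $o$ to $o'$ has the same weight in both resolutions.
\end{enumerate}
The resolutions in which a given face is a disc bounded by a circle form a subcube. So by (B), the flip of a face has a well-defined weight.

Every flip can be replaced by a sequence of face flips and their inverses, with the same weight and swept chain. We prove this by induction on the number of faces in its disc $\Delta$. Represent each crossing by an arc joining the two strands of its resolution. If no arc inside $\Delta$ meets $\partial\Delta$, then $\Delta$ is a face, because $D$ is connected.

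If an arc inside $\Delta$ has both ends on $\partial\Delta$, its saddle cuts $\Delta$ into two smaller discs, and (B) applies. Otherwise an arc joins $\partial\Delta$ to an inner circle. By (A) and induction, we may orient that circle so that the saddle is oriented. The inner circle and the merged circle both bound smaller discs, and (B) applies again.

\smallskip
\emph{Step 3: a loop with $m=0$ has weight $1$.} Two distinct counterclockwise faces share no edge. They therefore occur in a common resolution, and their flips commute by (A). Using this, move all inverse flips to the end of the loop. We are left with two sequences of face flips that start at the same orientation and use each face equally often.

Let $f$ be the first face in one sequence. In the other sequence, no face adjacent to $f$ can be flipped before $f$ is. So we can commute $f$ to the front and cancel it. Induction on the length proves the claim.

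\smallskip
By the claim, we can change the signs of the generators of the $N_\sigma$ so that $\rho=1$ except on pants edges. Return to $\Z[h]$ and set $h=0$. The maps are now those of Section 3.1, with one exception. There is an extra minus sign when two essential circles, both oriented against $o_0$, are created from or merged into a trivial circle. To remove it, multiply the generator of $N_\sigma$ by $(-1)^{\lfloor d/2\rfloor}$, where $d$ is the number of essential circles on which $\sigma$ differs from $o_0$.
\end{proof}

\section{Constructing the spectral sequence}

\begin{proof}[Proof of Theorem \ref{main}]
If $L$ is checkerboard, choose $D$ as in Theorem \ref{signs}. By Theorem \ref{cube}, the complex $C(D)/h$ computes $\HFL_2(\Sigma\times S^1,L|\Sigma)$. Filter it by $|I|$. By Theorem \ref{vertex}, the first page is the finitely generated free abelian group $\bigoplus H(I)/h$.

We may therefore replace $C(D)/h$ by a filtered quasi-isomorphic complex on this group, with differential
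\[d_{\Kh}+d_{\mathrm{pants}}+d_2+d_3+\cdots,\]
where $d_i$ raises $|I|$ by $i$. Both complexes are torsion-free, so they remain quasi-isomorphic after tensoring with $\Bbbk$. Under either hypothesis, $d_{\Kh}$ is then the Khovanov differential of $m(L)$.

Refilter by $N|I|+j$, with $N$ larger than the difference of any two values of $j$. The term $d_{\Kh}$ raises this quantity by $N$, and every other term raises it by more. So $\Kh(m(L);\Bbbk)$ is a page of the resulting spectral sequence.

For the second spectral sequence, tensor $C(D)/h$ with the Koszul complex on $U_1,\dots,U_l$. By Theorem \ref{cube} the result computes $\widehat{\HFL}(\Sigma\times S^1,L|\Sigma)$. Treat the Koszul directions as further directions of the cube, with $j$ shifted so that the new edge maps preserve it. These edge maps are the operators $X$ up to sign, and the same argument applies. All the maps used preserve the grading by $H_1(\Sigma)$.
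\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
It suffices to show that, over $\F$,
\begin{equation}\label{excision}
\widehat{\HFL}(Y,L|\Sigma)\cong\widehat{\HFL}(\Sigma\times S^1,L|\Sigma)\otimes\HF^+(Y|\Sigma).
\end{equation}
Both sides vanish if $\Sigma$ separates $Y$, so assume that it does not. We use three known results.

First, the sutured Floer homology of a balanced sutured manifold $M$ is $\HF^+(\overline M|F)$, for a closure $(\overline M,F)$ of large genus \cite{Lek,BS}. This isomorphism adjoins a fixed tuple of intersection points to each generator, so it preserves the value of $c_1$ on closed surfaces in $M$. Second, $\HF^+$ agrees with monopole Floer homology in each $\mathrm{Spin}^c$ structure \cite{KLT}. Third, suppose two closed manifolds are cut along non-separating surfaces of the same genus $g\ge2$ and are glued to each other. Then the extremal monopole Floer homology of the result is the tensor product of the two extremal groups \cite[Section 3]{KM10}. This isomorphism is induced by a cobordism, so it preserves the value of $c_1$ on surfaces disjoint from the cut.

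Let $M$ be the exterior of $L$ in $\Sigma\times S^1$, with two meridional sutures on each boundary torus. Cut $\overline M$ along $\Sigma\times\{2\}$, cut $Y$ along $\Sigma$, and glue. The result is a closure of the exterior of $L$ in $Y$, with the same surface $F$. The three results give \eqref{excision}.
\end{proof}

Corollary \ref{rank} follows, since $\dim\widehat{\Kh}\le2^l\dim\Kh$ and the Khovanov complexes of $L$ and $m(L)$ are dual. By Lemma \ref{small}, an essential simple closed curve in $\Sigma\subset\Sigma\times S^1$ gives equality: both sides are $4$.

\begin{ex}[Knots in $S^3$]\label{example}
Let $\gamma\subset\Sigma$ be a non-separating curve and let $K\subset S^3$ be a knot. The knot $L=\gamma\#K$ lies over an annulus, so it is checkerboard. Every resolution has exactly one essential circle. In the grading $[\gamma]$, the Khovanov complex of $m(L)$ is therefore the reduced Khovanov complex of $m(K)$.

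By Theorem \ref{vertex}, the homology of $\CFL(\gamma)$ in this grading is $\Z[U,V]/(U)$. The K\"unneth formula for connected sums then identifies this summand of $\HFL_2$ with $\widehat{\mathit{HFK}}(K)$. Theorem \ref{main} thus gives a spectral sequence
\[\overline{\Kh}(m(K))\Longrightarrow\widehat{\mathit{HFK}}(K).\]
Its existence is due to Dowlin \cite{Dow} over $\Q$ and to Nahm \cite{Nahm} over $\F$. We do not claim that our higher differentials agree with theirs.
\end{ex}

\begin{thebibliography}{KM11}

\bibitem[Aga]{Aga} M. Aganagic, \emph{Knot categorification from mirror symmetry, Part III: String theory origin}, arXiv:2611.38377.

\bibitem[AE]{AE} A. Alishahi and E. Eftekhary, \emph{A refinement of sutured Floer homology}, J. Symplectic Geom. 13 (2015).

\bibitem[Akh]{Akh} R. Akhmechet, \emph{Equivariant annular Khovanov homology}, J. Knot Theory Ramifications 32 (2023).

\bibitem[AM]{AM} M. Abouzaid and C. Manolescu, \emph{Canonical orientations in Heegaard Floer theory}, preprint.

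\bibitem[APS]{APS} M. Asaeda, J. Przytycki and A. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. 4 (2004).

\bibitem[BLS]{BLS} J. Baldwin, A. Levine and S. Sarkar, \emph{Khovanov homology and knot Floer homology for pointed links}, J. Knot Theory Ramifications 26 (2017).

\bibitem[BS]{BS} J. Baldwin and S. Sivek, \emph{On the equivalence of contact invariants in sutured Floer homology theories}, Geom. Topol. 25 (2021).

\bibitem[Dow]{Dow} N. Dowlin, \emph{A spectral sequence from Khovanov homology to knot Floer homology}, J. Amer. Math. Soc. 37 (2024).

\bibitem[KLT]{KLT} \c{C}. Kutluhan, Y.-J. Lee and C. Taubes, \emph{HF${}={}$HM, I--V}, Geom. Topol. 24 (2020).

\bibitem[KM10]{KM10} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010).

\bibitem[KM11]{KM11} P. Kronheimer and T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).

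\bibitem[Kn\"o]{Kno} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).

\bibitem[KR]{KR} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. 199 (2008).

\bibitem[Lek]{Lek} Y. Lekili, \emph{Heegaard--Floer homology of broken fibrations over the circle}, Adv. Math. 244 (2013).

\bibitem[Lip]{Lip} R. Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. 10 (2006).

\bibitem[LXZ]{LXZ} Z. Li, Y. Xie and B. Zhang, \emph{Instanton homology and knot detection on thickened surfaces}, arXiv:2208.13963.

\bibitem[Man]{Man} C. Manolescu, \emph{An unoriented skein exact triangle for knot Floer homology}, Math. Res. Lett. 14 (2007).

\bibitem[Nah]{Nahm} G. Nahm, \emph{Spectral sequences in unoriented link Floer homology}, arXiv:2505.01914.

\bibitem[OS04]{OS04} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, and \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).

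\bibitem[OS05]{OS05} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. 129 (2005).

\bibitem[OS08]{OS08} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).

\bibitem[Ras]{Ras} J. Rasmussen, \emph{Knot polynomials and knot homologies}, Fields Inst. Commun. 47 (2005).

\bibitem[Rob]{Rob} L. Roberts, \emph{On knot Floer homology in double branched covers}, Geom. Topol. 17 (2013).

\bibitem[Sei]{Sei} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Win]{Win} Z. Winkeler, \emph{Khovanov homology for links in thickened multipunctured disks}, arXiv:2106.03834.

\bibitem[Xie]{Xie} Y. Xie, \emph{Instantons and annular Khovanov homology}, Adv. Math. 388 (2021).

\bibitem[XZ]{XZ} Y. Xie and B. Zhang, \emph{Instantons and Khovanov skein homology on $I\times T^2$}, arXiv:2005.12863.

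\end{thebibliography}

\end{document}
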